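# Inference under Information Constraints: Matching Bounds for General Channel Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ players describes one sample from an unknown distribution on $[k]$ to a referee, through a channel chosen from a family $\mathcal W$. Acharya, Canonne and Tyagi proved sample complexity lower bounds for every $\mathcal W$ using chi-square fluctuations. Matching protocols have been found for particular families. We prove general converses.

For every family, every full-support reference distribution and every set of alternatives, a conditioned chi-square fluctuation determines the sample complexity of testing up to a universal constant, with private coins and with public coins. For every family closed under relabeling the domain, the three known norm bounds for learning and uniformity testing are tight. For other families these bounds can be polynomially loose. At distances $\varepsilon=O(1/k)$ we replace them by a semidefinite formula, which is tight for private coins and tight within $O(\log^2k)$ for public coins. This range of $\varepsilon$ cannot be enlarged. Finally, the $\Omega(k/(\varepsilon^2\rho^2))$ bound for locally private testing extends to fully interactive protocols.

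## I. Introduction

An analyst working with distributed data seldom sees the raw samples. They arrive quantized, randomized for privacy, or corrupted by noise. Acharya, Canonne and Tyagi [1] modeled all such restrictions by a family $\mathcal W$ of allowed channels, and asked for the sample complexity of inference as a function of $\mathcal W$. They proved lower bounds for every family, which are tight for communication and privacy constraints [2], [3]. This leaves two questions. For which families are the bounds tight? What is the answer when they are not?

### A. Information-constrained inference framework

Player $i\in[n]$ holds $X_i\sim p$, independently of the others. It passes $X_i$ through a channel $W_i$ from $[k]$ to a finite alphabet $\mathcal Y$, and the referee sees the output $Y_i\sim W_ip$. We call $W^n=(W_1,\dots,W_n)$ a *design*.

- In a *private-coin* protocol the players choose channels in $\mathcal W$ with independent coins hidden from the referee. This amounts to one fixed design from the convex hull $\overline{\mathcal W}$.
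- In a *public-coin* protocol a design in $\mathcal W^n$ is drawn with shared coins, which the referee sees. Such protocols can imitate private coins, because the referee may ignore some of the coins.

A *test* of $q$ against a set $\mathcal A$ must accept $p=q$ and reject every $p\in\mathcal A$, each with probability at least $11/12$. We write $n_{\rm pri}$ and $n_{\rm pub}$ for the least number of players that suffices. In *uniformity testing*, $q$ is the uniform distribution $u$ and $\mathcal A=\{p:d_{\rm TV}(p,u)>\varepsilon\}$. In *learning*, the referee must estimate any $p$ within total variation distance $\varepsilon$ with probability $11/12$.

For even $k$, the bounds of [1] involve the $k/2\times k/2$ matrix
$$H(W)_{ij}=\sum_y\frac{(W(y|2i-1)-W(y|2i))\,(W(y|2j-1)-W(y|2j))}{\sum_xW(y|x)}$$
through $\|\mathcal W\|_*=\sup_{W\in\mathcal W}\operatorname{Tr}H(W)$ and $\|\mathcal W\|_F=\sup_{W\in\mathcal W}\|H(W)\|_F$.

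### B. Summary of results and techniques

The table compares our results with those of [1]. The quantities $N$ and $\Lambda$ are defined in Sections III and IV-C.

| | Learning | Public-coin testing | Private-coin testing |
|---|---|---|---|
| Any $\mathcal W$ [1] | $\Omega\big(\frac{k^2}{\varepsilon^2\lVert\mathcal W\rVert_*}\big)$ | $\Omega\big(\frac{k}{\varepsilon^2\lVert\mathcal W\rVert_F}\big)$ | $\Omega\big(\frac{k^{3/2}}{\varepsilon^2\lVert\mathcal W\rVert_*}\big)$ |
| Any $\mathcal W$, any $\varepsilon$ (Theorem III.2) | | $\Theta(N_{\rm pub})$ | $\Theta(N_{\rm pri})$ |
| Label-invariant $\mathcal W$ (Theorem IV.4) | $\Theta\big(\frac{k^2}{\varepsilon^2\lVert\mathcal W\rVert_*}\big)$ | $\Theta\big(\frac{k}{\varepsilon^2\lVert\mathcal W\rVert_F}\big)$ | $\Theta\big(\frac{k^{3/2}}{\varepsilon^2\lVert\mathcal W\rVert_*}\big)$ |
| Any $\mathcal W$, $\varepsilon\le\frac1{520k}$ (Theorem IV.5) | | $\frac1{k\varepsilon^2\Lambda_{\rm pub}}$ within $O(\log^2k)$ | $\Theta\big(\frac1{k\varepsilon^2\Lambda_{\rm pri}}\big)$ |

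The main result, Theorem III.2, is a converse to the chi-square method itself. A large second moment of the likelihood ratio does not ordinarily yield a test, since rare events may be responsible for it. We show that it suffices to condition on two things: the alternative, and the messages whose likelihood ratio exceeds $3$. If the second moment stays large under every such conditioning, then a constant factor more players can test. The proof extracts a polynomial by convex duality, and then builds a statistic that bounds this polynomial from above using only covariance information.

The characterization is variational, so Section IV gives explicit formulas in two broad cases. Proposition IV.6 shows that neither the conditioning nor the range restriction in the last row can be dropped. We do not characterize learning for families that are not label-invariant.

### C. Prior and related work

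The fluctuation framework and its minmax and maxmin forms are from [1]. They were extended to limited shared randomness in [4], to sequential interaction in [5], and to quantum measurements in [6]. These works give lower bounds for general families and matching protocols for specific ones. Testing through particular noisy channels is studied in [7], [8]. We know of no earlier converse for general $\mathcal W$.

The chi-square method for mixtures goes back to Ingster; see [9]. Conditioned versions are designed problem by problem, as in [10]. Our expansion by degree is the one used in the low-degree method [11]. We also borrow Levin's multiscale allocation of trials (see [12]), the inner product of two independent sums as a statistic (cf. [13]), and the restriction of a Gaussian to a cube from discrepancy theory [14].

The lower bound for locally private testing is known for sequentially interactive protocols [5], [15], [16]. Fully interactive protocols [17] have been treated for estimation problems [18]–[20]. Our argument for testing uses the transcript factorization found in those works, together with Stein's integration by parts.

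### D. Organization

Section II fixes notation. Section III proves the general characterization, and Section IV derives the explicit formulas. Section V gives applications, including the interactive bound. The Appendix proves three auxiliary lemmas.

## II. Notation and preliminaries

Logarithms are natural, and all implied constants are universal. We use $4d_{\rm TV}^2\le\chi^2$, the minimax theorem, and the Paley–Zygmund inequality $\Pr[V>t\,\mathbb EV]\ge(1-t)^2(\mathbb EV)^2/\mathbb EV^2$ for $V\geq0$. We also use three standard results.

- *Anderson* [21]: a centered Gaussian measure $\gamma$ satisfies $\gamma(K+v)\le\gamma(K)$ for symmetric convex $K$.
- *Šidák* [22]: a centered Gaussian vector satisfies $\Pr[\max_i|g_i|\le1]\ge\prod_i\Pr[|g_i|\le1]$.
- *Matrix Chernoff* [23]: suppose independent positive semidefinite $r\times r$ matrices of operator norm at most $1$ have a sum with mean $\mu I$. Then the sum lies between $\mu I/2$ and $2\mu I$, except with probability $2re^{-\mu/8}$.

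For $V\ge0$ and $a>0$ we have $V\le a+\sum_{j\ge0}2^ja\,\mathbf 1\{V\ge2^ja\}$. Hence
$$\mathbb EV\ge2a\quad\Longrightarrow\quad\sum_{j\ge0}2^j\Pr[V\ge2^ja]\ge1.\tag{1}$$

For the uniform reference, write $p=u+z$ and let $\Pi$ be the projection onto $\mathbf 1^\perp$. Define
$$b_y=\frac{W(y|\cdot)}{\sum_xW(y|x)}-u,\qquad G(W)=k\,\mathbb E_{Y\sim Wu}[b_Yb_Y^T].$$
Then $\|b_y\|_2\le1$ and $Wp(y)/Wu(y)=1+k\langle b_y,z\rangle$. Consequently
$$\mathbb E_pb_Y=G(W)z,\qquad\chi^2(Wp\,\|\,Wu)=k\,z^TG(W)z.\tag{2}$$
By data processing, $0\preceq G(W)\preceq\Pi$. By convexity of $\chi^2$, the map $W\mapsto G(W)$ is convex in the semidefinite order. If $D$ is the matrix with columns $e_{2i-1}-e_{2i}$, then $H(W)=D^TG(W)D$, and so $\operatorname{Tr}H(W)\le2\operatorname{Tr}G(W)$.

For positive semidefinite $G$ and $\Sigma$, put
$$\Lambda(G,\Sigma)=\|G^{1/2}\Sigma G^{1/2}\|_F=\|\Sigma^{1/2}G\Sigma^{1/2}\|_F.$$
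This is convex, homogeneous and nondecreasing in each argument.

## III. Conditioned chi-square fluctuations characterize testing

In this section $\mathcal W$ and $\mathcal A$ are arbitrary, and $q$ has full support. A *prior* is a finitely supported distribution on $\mathcal A$.

Fix a design and let $Q_i=W_iq$. For a distribution $R_i\ll Q_i$, let $\delta_{R_i}=R_i/Q_i-1\in L_2(Q_i)$. For a tuple $R=(R_i)$ and a set $S$ of players, let $\delta_S=\bigotimes_{i\in S}\delta_{R_i}$. If $R$ is random with law $\zeta$, the likelihood ratio of the mixture $P_\zeta=\mathbb E_\zeta\bigotimes_iR_i$ to $Q=\bigotimes_iQ_i$ is the orthogonal sum $\sum_S\mathbb E_\zeta\delta_S$. Therefore, with $R'$ an independent copy of $R$,
$$\chi^2(P_\zeta\|Q)=\mathbb E\prod_i\big(1+\langle\delta_{R_i},\delta_{R'_i}\rangle\big)-1=\sum_{d\ge1}a_d(\zeta),\qquad a_d(\zeta)=\sum_{|S|=d}\|\mathbb E_\zeta\delta_S\|^2.\tag{3}$$

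**Definition III.1 (Conditioned fluctuation).** Given $p$, call a message $y$ of player $i$ *heavy* if $W_ip(y)>3Q_i(y)$. If the heavy messages have total $W_ip$-probability above $1/2$, declare all messages of that player heavy.

Draw $p$ from a prior $\pi$ and then the messages $Y_i\sim W_ip$. Let $R_i$ be the point mass at $Y_i$ if $Y_i$ is heavy. Otherwise let $R_i$ be $W_ip$ conditioned on the message not being heavy. Let $\nu$ be the law of $R$, and set
$$\Phi(W^n,\pi)=\min_{\zeta\le2\nu}\chi^2(P_\zeta\|Q),$$
where the minimum is over probability laws $\zeta$.

Note that $P_\nu$ is the law of the messages under $\pi$. Also, each $R_i$ is either a point mass or satisfies $R_i\le6Q_i$. Define
$$N_{\rm pri}=\min\Big\{n:\sup_{W^n\in\overline{\mathcal W}^n}\inf_\pi\Phi>1\Big\},\qquad N_{\rm pub}=\min\Big\{n:\inf_\pi\sup_{W^n\in\mathcal W^n}\Phi>1\Big\}.$$

**Theorem III.2.** There is a universal constant $C$ such that, for every $k$, $\mathcal W$, $q$ and $\mathcal A$,
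$$N_{\rm pri}\le n_{\rm pri}\le CN_{\rm pri},\qquad N_{\rm pub}\le n_{\rm pub}\le CN_{\rm pub}.$$

If conditioning on arbitrary events of the messages were allowed, such a statement would merely rephrase total variation distance. Here messages that are not heavy cannot be conditioned on. When no message is heavy, conditioning only replaces one prior by another, and we recover the decoupled fluctuation of [1],
$$\chi^{(2)}(W^n|\pi)=\log\mathbb E_{p,p'\sim\pi}\exp\sum_i\langle\delta_{W_ip},\delta_{W_ip'}\rangle .$$

**Corollary III.3.** Suppose $Wp\le3Wq$ for all $W\in\mathcal W$ and $p\in\mathcal A$. This holds for any family of $\rho$-locally private channels with $\rho\le1$. Then
$$n_{\rm pri}=\Theta\Big(\min\Big\{n:\sup_{W^n\in\overline{\mathcal W}^n}\inf_\pi\chi^{(2)}(W^n|\pi)>1\Big\}\Big).$$

The proofs rest on two lemmas. The first says that repeating a design $K$ times amplifies the degree-$d$ term by $K^d$.

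**Lemma III.4.** Let $\nu^{(K)}$ be the law in Definition III.1 for the design that repeats each $W_i$ exactly $K$ times. Every $\zeta\le2\nu^{(K)}$ satisfies $\sum_{d\ge1}K^{-d}a_d(\zeta)\ge\Phi(W^n,\pi)$.

*Proof.* Index the players by $(i,j)\in[n]\times[K]$. Draw $R\sim\zeta$ and independent uniform $J_i\in[K]$, and let $\zeta'$ be the law of $(R_{i,J_i})_i$. For every fixed $J$, this subtuple has law $\nu$ under $\nu^{(K)}$. Hence $\zeta'\le2\nu$.

For $|S|=d$, the tensor $\mathbb E_{\zeta'}\delta_S$ is the average of the $K^d$ tensors $\mathbb E_\zeta\delta_{\{(i,j_i):i\in S\}}$. Jensen's inequality gives $a_d(\zeta')\le K^{-d}a_d(\zeta)$. Now sum over $d$. ∎

**Lemma III.5.** Let $K=4\cdot10^5$. Let $\nu$ be a finitely supported law of tuples in which each $R_i$ is a point mass or is at most $6Q_i$. If $\sum_{d\ge1}K^{-d}a_d(\zeta)>1$ for all $\zeta\le2\nu$, then $d_{\rm TV}(P_\nu,Q)\ge0.42$.

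*Proof.* **A separating polynomial.** Put $v(R)=(K^{-|S|/2}\delta_S)_{S\ne\emptyset}$. The compact convex set $\{\mathbb E_\zeta v:\zeta\le2\nu\}$ lies at distance more than $1$ from the origin. So some unit vector $F=(F_S)$ satisfies $\mathbb E_\zeta\langle F,v\rangle>1$ for all $\zeta\le2\nu$.

The event $\langle F,v(R)\rangle>1$ has $\nu$-probability above $1/2$, since otherwise we could condition on its complement. On this event, some $d\ge1$ satisfies
$$|f_d(R)|>(\sqrt K/2)^d,\qquad\text{where } f_d(R)=\sum_{|S|=d}\langle F_S,\delta_S\rangle.\tag{4}$$

**The statistic.** Let $s_i=\mathbf 1_{Y_i}/Q_i(Y_i)-1\in L_2(Q_i)$, so that $\langle g,s_i\rangle=g(Y_i)-\mathbb E_{Q_i}g$. Under $Q_i$ the vector $s_i$ has mean $0$ and covariance at most $I$. Under $R_i$ it has mean $\delta_{R_i}$ and covariance at most $6I$. For a point mass the covariance is zero.

Fix $d$, and color the players independently and uniformly with $d$ colors. For a coloring $c$, let
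$$y_j=(s_i)_{c(i)=j}\in\mathbb K_j=\bigoplus_{c(i)=j}L_2(Q_i).$$
The space $\bigotimes_j\mathbb K_j$ is the direct sum of the spaces $\bigotimes_{i\in S}L_2(Q_i)$, over the sets $S$ that have one player of each color. Let $F^c$ be the restriction of $F$ to these sets, and define
$$T_d=\mathbb E_c\Big\langle F^c,\ \bigotimes_{j=1}^d(I+y_jy_j^T)\,F^c\Big\rangle\ \ge0.$$
We reject if $T_d>42^d$ for some $d$. Under $Q$ the $y_j$ are independent, so $\mathbb ET_d\le2^d$. The rejection probability is thus at most $\sum_{d\ge1}21^{-d}=1/20$.

**Its power.** Fix $R$ and $d$ satisfying (4), and draw the messages from $\bigotimes_iR_i$. For a fixed coloring let $m_j=\mathbb Ey_j$, and set
$$V_j=\Big\langle F^c,\ \bigotimes_{l\le j}(I+y_ly_l^T)\otimes\bigotimes_{l>j}m_lm_l^T\ F^c\Big\rangle,\qquad0\le j\le d.$$
This expression is a positive linear functional of its $j$th factor. So there is $A\succeq0$, depending only on $y_1,\dots,y_{j-1}$, such that
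$$V_{j-1}=m_j^TAm_j,\qquad V_j=\operatorname{Tr}A+y_j^TAy_j.$$
With $\eta=y_j-m_j$ we obtain
$$V_{j-1}\le2y_j^TAy_j+2\eta^TA\eta\le\xi_jV_j,\qquad\xi_j=2+\frac{2\eta^TA\eta}{\operatorname{Tr}A},$$
where $\xi_j=2$ if $A=0$. The covariance bound gives $\mathbb E[\xi_j\mid y_1,\dots,y_{j-1}]\le14$. Hence $V_0\le\Xi_cV_d$, where $\Xi_c=\prod_j\xi_j$ has mean at most $14^d$.

A set of size $d$ receives all colors with probability $d!/d^d\ge e^{-d}$. By the Cauchy–Schwarz inequality,
$$e^{-d}|f_d(R)|\le\big|\mathbb E_c\langle F^c,m_1\otimes\dots\otimes m_d\rangle\big|\le\mathbb E_c\sqrt{V_0}\le\sqrt{T_d\,\mathbb E_c\Xi_c}.$$
With probability at least $19/20$ we have $\mathbb E_c\Xi_c\le20\cdot14^d$. In that case (4) gives
$$T_d\ge\Big(\frac{K}{4e^2\cdot20\cdot14}\Big)^d>42^d.$$
So the test rejects with probability at least $19/40$ under $P_\nu$. Finally, $19/40-1/20>0.42$. ∎

*Proof of Theorem III.2.* Suppose an $n$-player test exists, and fix $\pi$. For its design, or for some value of its public coins,
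$$Q(\text{accept})-2P_\nu(\text{accept})\ge\tfrac{11}{12}-\tfrac2{12}=\tfrac34.$$
If $\zeta\le2\nu$ then $P_\zeta\le2P_\nu$, so $d_{\rm TV}(P_\zeta,Q)\ge3/4$. Hence $\Phi\ge9/4$. With private coins the design does not depend on $\pi$. Both lower bounds follow.

Conversely, let $n=N_{\rm pri}$ or $n=N_{\rm pub}$. Every prior then has a design with $\Phi>1$, and in the private-coin case one design serves all priors. By Lemmas III.4 and III.5, the $K$-fold repetition of that design admits a test for which
$$g(p)=\Pr\nolimits_p[\text{reject}]-\Pr\nolimits_q[\text{reject}]$$
has $\pi$-average at least $0.42$.

Consider the functions $g$ of all randomized tests on the one repeated design, or of all public-coin protocols with $Kn$ players, respectively. They form a bounded convex set in the finite-dimensional space of polynomials of degree at most $Kn$. Apply the minimax theorem to finite subsets of $\mathcal A$ and use compactness. This gives an element of the closure that is at least $0.42$ on $\mathcal A$. Thus some protocol has $g\ge0.4$ on $\mathcal A$. Repeating it a constant number of times and thresholding the number of rejections gives the required test. ∎

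*Proof of Corollary III.3.* No message is heavy, so every $\zeta\le2\nu$ is induced by a prior. Write $x_i=\langle\delta_{W_ip},\delta_{W_ip'}\rangle$, which lies in $[-1,2]$.

Since $1+x\le e^x$, a test forces $\chi^{(2)}\ge\log(13/4)>1$ for all priors. In the other direction, $e^x\le1+x+2x^2$ for $x\le2$. Every monomial in the $x_i$ has nonnegative expectation, because that expectation is a squared norm. Therefore
$$\mathbb Ee^{\sum_ix_i}\le\mathbb E\prod_i(1+x_i+2x_i^2)\le\mathbb E\prod_i(1+x_i)^3.$$
If $\chi^{(2)}>1$ for all priors, the threefold repetition of the design has $\Phi\ge e-1$ for all priors. Theorem III.2 now applies. ∎

## IV. Results: explicit chi-square contraction bounds

From now on the reference distribution is $u$.

### A. One prior and two tests

The following lemmas are proved in the Appendix. In the last two, "can distinguish" means with error at most $\delta$, using $O(\log(1/\delta))$ repetitions of the design, for $0<\delta\le1/12$.

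**Lemma IV.1.** Let $\Sigma\succeq0$ with $\Sigma\mathbf 1=0$. Let $z$ be distributed as $N(0,\Sigma)$ conditioned on a symmetric convex subset of $[-1/k,1/k]^k$, and suppose $\Pr[\|z\|_1>2\varepsilon]\ge1/2$. Then every uniformity test uses a design with
$$k\,\Lambda\Big(\sum_iG(W_i),\Sigma\Big)>\tfrac12.$$
For public coins, this means at least one of its designs.

**Lemma IV.2.** Let $S=\sum_i\phi_i(Y_i)$, where the $\phi_i$ take values in the Euclidean unit ball. Suppose that under $u$ the sum $S$ has mean $0$ and covariance $\Sigma_0$. Then the referee can distinguish $u$ from all $p$ with $\|\mathbb E_pS\|_2^2\ge2000\max(1,\|\Sigma_0\|_F)$.

**Lemma IV.3.** Let $\varepsilon\le1/k$ and $\Gamma=k\sum_iG(W_i)$. Let $A\succeq0$ with $\|A\|_F\le1$. Then the referee can distinguish $u$ from all $p=u+z$ with $\|z\|_1>2\varepsilon$ and $z^T\Gamma^{1/2}A\Gamma^{1/2}z\ge100\|z\|_1^2/\varepsilon^2$.

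Lemma IV.2 makes no assumption on the variance under $p$. This lets us handle alternatives with very large atoms without losing logarithmic factors.

### B. Label-invariant families

Call $\mathcal W$ *label-invariant* if $W\circ\sigma\in\mathcal W$ for all $W\in\mathcal W$ and all permutations $\sigma$ of $[k]$. Any constraint that treats the input symbols alike has this property.

**Theorem IV.4.** Let $\mathcal W$ be label-invariant, let $k$ be even, and let $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a universal constant. For uniformity testing,
$$n_{\rm pri}=\Theta\Big(\frac{k^{3/2}}{\varepsilon^2\|\mathcal W\|_*}\Big),\qquad n_{\rm pub}=\Theta\Big(\frac{k}{\varepsilon^2\|\mathcal W\|_F}\Big).$$
Learning has sample complexity $\Theta(k^2/(\varepsilon^2\|\mathcal W\|_*))$ with either kind of coins. The upper bounds hold for all $\varepsilon<1$.

*Proof.* Write $k'=k/2$.

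**Lower bounds.** For learning, the bound $\Omega(k^2/(\varepsilon^2\|\mathcal W\|_*))$ holds for every family by [1] and [5, Theorem 2]. The testing bounds are also from [1]. We include a proof because the private-coin perturbation used there need not have bounded coordinates, which matters when $\varepsilon$ is a constant.

Let $L\subseteq\mathbb R^{k'}$ have dimension $r\ge k'/2$. Let $Z$ be a standard Gaussian on $L$ conditioned on the cube $[-1,1]^{k'}$. By Šidák's inequality the cube has probability at least $2^{-k'}\ge4^{-r}$. The chi-square lower tail bound then gives
$$\Pr[\|Z\|_2^2\le r/200]\le4^r(e/200)^{r/2}\le1/2.$$
Since $\|Z\|_1\ge\|Z\|_2^2$, Lemma IV.1 applies to $z=(800\varepsilon/k)DZ$ for $\varepsilon\le1/800$. It yields
$$\|\Pi_L\bar H\Pi_L\|_F=\Omega\Big(\frac k{n\varepsilon^2}\Big),$$
where $\bar H=\frac1n\sum_iH(W_i)$ and $\Pi_L$ is the projection onto $L$.

For public coins take $L=\mathbb R^{k'}$. For private coins, let $L$ be spanned by eigenvectors for the $\lceil k'/2\rceil$ smallest eigenvalues of $\bar H$. Each of these eigenvalues is at most $2\|\mathcal W\|_*/k'$, so the left side is at most $2\|\mathcal W\|_*/\sqrt{k'}$.

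**Private-coin upper bounds.** Choose $W$ with $\tau=\operatorname{Tr}G(W)\ge\|\mathcal W\|_*/4$, and put $\mu=n\tau/(k-1)$. Let $W_1,\dots,W_n$ be independent random relabelings of $W$.

Then $\mathbb EG(W_i)=\tau\Pi/(k-1)$. For each $x$, the quantity $\mathbb E[\|b_{Y_i}\|_2^2\mid X_i=x]$ lies in $[0,1]$ and has mean $\tau/k$ over the relabeling. Suppose $\mu>8\log(3k)$. By the matrix and scalar Chernoff bounds, we can fix relabelings such that
$$\tfrac\mu2\Pi\preceq\sum_iG(W_i)\preceq2\mu\Pi,\qquad\sum_i\mathbb E[\|b_{Y_i}\|_2^2\mid X_i=x]\le2\mu\quad\text{for all }x.$$
Let $S=\sum_ib_{Y_i}$.

For testing, (2) gives $\|\mathbb E_pS\|_2^2\ge\mu^2\|z\|_2^2/4\ge\mu^2\varepsilon^2/k$, while $\|\Sigma_0\|_F\le2\mu/\sqrt k$. So Lemma IV.2 applies once $\mu\ge C\sqrt k/\varepsilon^2$ for a large constant $C$.

For learning, the estimate $\hat z=(\sum_iG(W_i))^+S$ is unbiased. It satisfies $\mathbb E\|\hat z-z\|_1^2\le k(2/\mu)^2\cdot2\mu=8k/\mu$. Take $\mu\ge96k/\varepsilon^2$ and output the distribution nearest to $u+\hat z$ in $\ell_1$.

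In both cases $n\le\mu k/\tau$ has the claimed order.

**Public-coin upper bound.** Choose $W$ with $F=\|H(W)\|_F\ge\|\mathcal W\|_F/2$. Let $h_i$ be the columns of $H(W)$, and fix a partition of $[k]$ into two halves.

A *trial* uses public coins to pick three things: one half, called *live*; a uniform bijection $\iota$ from $[k']$ to the live half; and uniform signs $Z\in\{\pm1\}^{k'}$. In the pair $\{2i-1,2i\}$, the *live slot* is $2i-1$ if $Z_i=1$, and is $2i$ otherwise.

A player holding $\iota(i)$ feeds the live slot of pair $i$ into $W$. A player holding a symbol from the other half feeds in the non-live slot of a fresh uniformly random pair. This channel is a mixture of relabelings of $W$, so it is allowed.

The referee uses $\phi(y)=D^Tb_y$, which has norm at most $1$. Under $u$ the input of $W$ is uniform, so $\phi$ has mean $0$ and covariance $H(W)/k$.

Now let $p$ be $\varepsilon$-far from $u$, and put $\theta=kz$. Let $a_i$ be $\theta_{\iota(i)}$ minus the average of $\theta$ over the non-live half. By (2),
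$$k\,\mathbb E_p\phi=w+\tfrac12\sum_iZ_ia_ih_i,\tag{5}$$
where $w$ does not depend on $Z$. Put $\alpha_i=(a_i)_-$, where $x_-=\max(-x,0)$. Since $\theta\ge-1$ and the average of $\theta$ over a half is at most $1$, we have $\alpha_i\le2$.

We claim that $\mathbb E\alpha_i\ge\varepsilon/2$. Let $\theta$ have averages $-s\le0$ and $s$ on the two halves. Let $\theta_-$ have averages $\beta_1$ and $\beta_2$ on them, so that $\beta_1+\beta_2>2\varepsilon$. If the first half is live, the mean of $\alpha_i$ is at least $\max(2s,\beta_1)\ge s+\beta_1/2$. If the second is live, it is at least $\beta_2-s$. Averaging the two cases proves the claim.

Let $\lambda=(\sum_i\alpha_i^2\|h_i\|_2^2)^{1/2}/F$, which is at most $2$. By Jensen's inequality $\lambda\ge\sum_i\alpha_i\|h_i\|_2^2/F^2$, so $\mathbb E\lambda\ge\varepsilon/2$.

Let $t$ be the norm of (5). Given the live half and $\iota$, we have $\mathbb E_Zt^2\ge F^2\lambda^2/4$. Attaching a random sign to $w$ does not change the law of $t$, so $\mathbb E_Zt^4\le3(\mathbb E_Zt^2)^2$. By the Paley–Zygmund inequality, $t\ge F\lambda/4$ with conditional probability at least $3/16$. Together with (1), this gives
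$$\sum_{j\geq0:\ 2^j\le8/\varepsilon}2^j\Pr\big[t\ge2^j\varepsilon F/16\big]\ge\tfrac3{16}.\tag{6}$$

For each $j$ in this sum, run $20\cdot2^j$ independent trials. In each trial apply Lemma IV.2 with $\delta_j=4^{-j}/2000$ and a design of
$$m_j=\Big\lceil\frac{C_1k}{4^j\varepsilon^2F}\Big\rceil$$
players, where $C_1=256\cdot2000$. Reject if any trial rejects. Under $u$ this happens with probability at most $0.02$.

Under $p$, inequality (6) shows that some trial at some level $j$ has $t\ge2^j\varepsilon F/16$, except with probability $e^{-15/4}<0.03$. For that trial,
$$\|\Sigma_0\|_F=\frac{m_jF}k\ge\frac{C_1}{64}\ge1,\qquad\|\mathbb E_pS\|_2^2=\frac{m_j^2t^2}{k^2}\ge2000\,\|\Sigma_0\|_F,$$
so it rejects with probability at least $1-\delta_j$.

Since $F\le2k$, rounding costs only a constant factor. The total number of players is $O(\sum_j2^j(j+1)m_j)=O(k/(\varepsilon^2F))$. ∎

### C. Arbitrary families

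Without symmetry, the prior should be adapted to the family. Let
$$\mathcal S=\Big\{\Sigma\succeq0:\ \Sigma\mathbf 1=0,\ \sum_x\sqrt{\Sigma_{xx}}=1\Big\},\qquad\mathcal G=\operatorname{conv}\{G(W):W\in\mathcal W\},$$
and define
$$\Lambda_{\rm pri}=\sup_{G\in\mathcal G}\min_{\Sigma\in\mathcal S}\Lambda(G,\Sigma),\qquad\Lambda_{\rm pub}=\min_{\Sigma\in\mathcal S}\sup_{W\in\mathcal W}\Lambda(G(W),\Sigma).$$
By concavity of the square root and homogeneity, $\mathcal S$ may be replaced in both by its convex hull, which is compact.

**Theorem IV.5.** For every $\mathcal W$ and $0<\varepsilon\le1/(520k)$, uniformity testing has
$$n_{\rm pri}=\Theta\Big(\frac1{k\varepsilon^2\Lambda_{\rm pri}}\Big),\qquad\Omega\Big(\frac1{k\varepsilon^2\Lambda_{\rm pub}}\Big)\le n_{\rm pub}\le O\Big(\frac{\log^2k}{k\varepsilon^2\Lambda_{\rm pub}}\Big).$$

The single choice $\Sigma=DD^T/k^2$ recovers the public-coin bound of [1]. Section V-B gives an example where the theorem improves on [1] by a power of $k$.

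*Proof.* **Lower bounds.** For $\Sigma\in\mathcal S$ and $g\sim N(0,\Sigma)$, we have $\mathbb E\|g\|_1=\sqrt{2/\pi}$ and $\mathbb E\|g\|_1^2\le1$. Thus $\Pr[\|g\|_1>1/26]\ge0.57$ by the Paley–Zygmund inequality, and $\Pr[\|g\|_1>10]\le0.01$.

So Lemma IV.1 applies to $52\varepsilon g$ conditioned on $\|g\|_1\le10$. It gives
$$nk(52\varepsilon)^2\,\Lambda\Big(\tfrac1n\sum_iG(W_i),\Sigma\Big)>\tfrac12.$$
For public coins, take the $\Sigma$ that attains $\Lambda_{\rm pub}$ and use convexity. For private coins, $\frac1n\sum_iG(W_i)$ is dominated by some $G\in\mathcal G$, and we take the best $\Sigma$ for that $G$.

**Upper bounds.** We may assume that the relevant $\Lambda$ is positive. Taking $\Sigma=\Pi/(k(k-1))$ shows that it is at most $1/k$. Hence $n_0=1/(k\varepsilon^2\Lambda)$ is at least $k^2$ in both cases. We use two facts: $zz^T/\|z\|_1^2\in\mathcal S$ for nonzero $z\perp\mathbf 1$, and
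$$\Lambda(G,\Sigma)=\max\big\{\operatorname{Tr}(G^{1/2}AG^{1/2}\Sigma):A\succeq0,\ \|A\|_F\le1\big\}.\tag{7}$$

For private coins, choose $G\in\mathcal G$ with $\min_\Sigma\Lambda(G,\Sigma)\ge\Lambda_{\rm pri}/2$. By Carathéodory's theorem, $G=\sum_{j\le k^2}w_jG(W_j)$. Give channel $W_j$ to $\lceil200n_0w_j\rceil$ players. Then $\Gamma\succeq200n_0kG$, so $\min_\Sigma\Lambda(\Gamma,\Sigma)\ge100/\varepsilon^2$. By (7) and the minimax theorem, a single $A$ satisfies the hypothesis of Lemma IV.3 for all $z$.

For public coins, (7), the minimax theorem and Carathéodory's theorem give weights $w_j$ and matrices $M_j=G(W_j)^{1/2}A_jG(W_j)^{1/2}$, $j\le k^2$, such that for all $z$
$$\sum_jw_jx_j\ge\tfrac12,\qquad\text{where }x_j=\frac{z^TM_jz}{\Lambda_{\rm pub}\|z\|_1^2}.$$
By Lemma IV.3, a design of $m$ players all using $W_j$ detects $z$ whenever $m\ge100n_0/x_j$. We run the following tests, and reject if any of them rejects.

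1. Run the test for every $j$, with $m=\lceil100n_0/k^2\rceil$. This succeeds if some $x_j\ge k^2$.
2. For each $l\ge0$ with $2^l\le4k^2$, draw $4\cdot2^l$ indices $j$ from $w$ and run each with $m=\lceil400n_0/2^l\rceil$. If all $x_j<k^2$, then (1) with $a=1/4$ shows that some drawn index has $x_j\ge2^l/4$, except with probability $e^{-4}$.

There are $O(k^2)$ runs, so $\delta$ of order $k^{-2}$ suffices. The total is $O(n_0\log^2k)$ players. ∎

The next example shows that the restriction on $\varepsilon$ above is necessary, and that so is the conditioning in Theorem III.2.

**Proposition IV.6.** For every $k\ge2$ there is a single-channel family with the following properties for all $\varepsilon\le1/3$. Uniformity testing needs at least $k^{3/2}/(4\varepsilon)$ players. Nevertheless $1/(k\varepsilon^2\Lambda_{\rm pri})\le16\sqrt k/\varepsilon^2$, and with $O(\sqrt k/\varepsilon^2)$ players the unconditioned divergence $\chi^2(P_\nu\|Q)$ exceeds $1$ for every prior.

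Both quantities therefore miss the sample complexity by a factor $\Omega(k\varepsilon)$.

*Proof.* Let $\eta=k^{-3/2}$. The channel transmits $2,\dots,k$ unchanged. On input $1$ it outputs $1$ with probability $\eta$, and otherwise outputs a uniform element of $\{2,\dots,k\}$.

The distribution $p=(1-3\varepsilon)u+3\varepsilon e_1$ is $\varepsilon$-far from $u$, and $d_{\rm TV}(Wp,Wu)\le3\varepsilon\eta$. A test needs $3n\varepsilon\eta\ge5/6$, which proves the first claim.

For $y\ge2$ put $w_y=z_y+(1-\eta)z_1/(k-1)$. By (2), $z^TGz\ge\eta z_1^2+\frac12\sum_yw_y^2$. Let $z$ be centered with covariance $\Sigma\in\mathcal S$. Then
$$1\le2\operatorname{sd}(z_1)+\sum_y\operatorname{sd}(w_y).$$
If $\operatorname{sd}(z_1)\ge1/4$, then $\Lambda(G,\Sigma)\ge\eta/16$. Otherwise $\operatorname{Tr}(G\Sigma)\ge1/(8k)$, and so $\Lambda(G,\Sigma)\ge\eta/8$. Thus $\Lambda_{\rm pri}\ge\eta/16$.

Finally, for any prior the matrix $\Sigma=\mathbb Ezz^T$ satisfies $\sum_x\sqrt{\Sigma_{xx}}\ge2\varepsilon$. The degree-two term in (3) is therefore
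$$\binom n2k^2\Lambda(G,\Sigma)^2\ge\binom n2(4k\varepsilon^2\Lambda_{\rm pri})^2,$$
which exceeds $1$ for some $n=O(\sqrt k/\varepsilon^2)$. ∎

## V. Examples and applications

### A. Equality queries and mutual information constraints

Suppose each player may only answer one question of the form "is your sample equal to $x$?" Then $\|\mathcal W\|_*=\|\mathcal W\|_F=k/(k-1)$. By Theorem IV.4, these queries are as powerful as arbitrary one-bit messages for all three tasks, up to constants.

Next let $|\mathcal Y|>k$, and allow all channels with $I(X;Y)\le\beta$ for uniform $X$, where $6(\log k)/k\le\beta\le\log k$. On $[0,k]$ we have $(t-1)^2=O(k/\log k)\cdot(t\log t-t+1)$. Applying this to the posteriors gives $\|\mathcal W\|_*=O(\beta k/\log k)$. Also $\|\mathcal W\|_F^2\le2\|\mathcal W\|_*$.

Both bounds are attained, up to constants, by the channel that reveals $\Theta(\beta k/\log k)$ symbols forming whole pairs and erases the rest. So learning, private-coin testing and public-coin testing have sample complexities
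$$\Theta\Big(\frac{k\log k}{\beta\varepsilon^2}\Big),\qquad\Theta\Big(\frac{\sqrt k\log k}{\beta\varepsilon^2}\Big),\qquad\Theta\Big(\frac1{\varepsilon^2}\sqrt{\frac{k\log k}\beta}\Big).$$

### B. Additive noise

Let $\mathcal W=\{W\}$, where $W$ adds noise on a finite abelian group, and suppose $G=G(W)$ has rank $k-1$. For $\Sigma\in\mathcal S$,
$$1/k\le\operatorname{Tr}\Sigma\le\|G^+\|_F\,\Lambda(G,\Sigma).$$
Equality holds for $\Sigma$ proportional to $(G^+)^2$, which has constant diagonal. In the range of Theorem IV.5, the sample complexity is therefore $\Theta(\|G^+\|_F/\varepsilon^2)$.

For example, let $k=2^m$ and flip each of the $m$ bits of the sample with probability $1/4$. Then $\|G^+\|_F^2=17^m-1$, and more than order $k^{2.04}/\varepsilon^2$ players are needed. Here $\operatorname{Tr}H(W)=\Theta((5/4)^m)$ for any pairing of the domain, so the private-coin bound of [1] is $O(k^{1.18}/\varepsilon^2)$.

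### C. Local privacy with full interaction

In a *fully interactive* protocol the players speak over finitely many rounds, with finite message alphabets. The transcript determines the next speaker, and a player may speak many times. Once the public coins are fixed, a transcript $\tau$ has probability $\prod_i\ell_i(\tau,x_i)$ given the samples, and each message changes only its speaker's factor. The protocol is *$\rho$-locally private* if $\ell_i(\tau,x)\le e^\rho\ell_i(\tau,x')$ for all $i,x,x'$ and all possible $\tau$.

**Theorem V.1.** For even $k$ and $\varepsilon<1/4$, every fully interactive $\rho$-locally private uniformity test has
$$n\ge\frac{3k}{64\,\varepsilon^2(e^\rho-1)^2}.$$

For $\rho\le1$ this matches the noninteractive public-coin protocol of [3].

*Proof.* Let $\gamma=4\varepsilon$, let $\theta$ be uniform on $[-\gamma,\gamma]^{k/2}$, and put $p_\theta=u+D\theta/k$. By symmetry, $p_\theta$ is $\varepsilon$-far from $u$ with probability $1/2$. So we can fix the public coins such that the rejection probability $\varphi(\theta)$ satisfies $\mathbb E\varphi(\theta)-\varphi(0)\ge3/8$.

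Integration by parts gives, for $0\le r\le1$,
$$\frac d{dr}\mathbb E\varphi(r\theta)=r\,\mathbb E\sum_j\frac{\gamma^2-\theta_j^2}2\,(\partial_j^2\varphi)(r\theta).$$
Consequently $3/8\le(\gamma^2/4)\sup|\operatorname{Tr}(A\nabla^2\varphi(\theta))|$, where the supremum is over $\theta$ in the cube and $0\preceq A\preceq I$.

Fix $\theta$ and $A$, and run the protocol under $p_\theta$. Let $\tau^t$ be the transcript after $t$ rounds, and define
$$s_{i,t}=\nabla_\theta\log\langle p_\theta,\ell_i(\tau^t,\cdot)\rangle=\mathbb E[\nabla_\theta\log p_\theta(X_i)\mid\tau^t].$$
These are martingales starting at $0$, and only one of them moves in each round. By privacy, every coordinate of the final value $s_i$ is at most $(e^\rho-1)/k$ in absolute value. Hence $\|s_i\|_2^2\le B$, where $B=(e^\rho-1)^2/(2k)$.

Each factor $\langle p_\theta,\ell_i\rangle$ is affine in $\theta$. Therefore $|\operatorname{Tr}(A\nabla^2\varphi)|\le\mathbb E|U|$, where $U=\sum_{i\ne j}\langle s_i,As_j\rangle$. This is the final value of a martingale, with
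$$\mathbb EU^2\le4\sum_i\mathbb E\sum_tM_{i,t-1}\|s_{i,t}-s_{i,t-1}\|_2^2,\qquad M_{i,t}=\max_{t'\le t}\Big\|\sum_{j\ne i}s_{j,t'}\Big\|_2^2.$$
At any time, the remaining squared increments of $s_i$ have conditional expected sum at most $B$. Summing by parts bounds the $i$th expectation by $B\,\mathbb E\max_tM_{i,t}$. By Doob's inequality and orthogonality of the $s_j$, this is at most $4nB^2$.

Thus $\mathbb E|U|\le4nB$, and $3/8\le\gamma^2nB$. ∎

## VI. Future directions

Three questions remain open here. The first is to characterize learning for families that are not label-invariant. The second is whether the factor $\log^2k$ in Theorem IV.5 is needed. The third is to find an analogue of Theorem III.2 for interactive protocols, where the design depends on earlier messages and the product expansion (3) is unavailable.

## Appendix: Proofs of the auxiliary lemmas

*Proof of Lemma IV.1.* Use the prior $p=u+z$. A test rejects the mixture with probability at least $11/24$, and rejects $u$ with probability at most $2/24$. So one of its designs has total variation distance at least $3/8$, and hence $\chi^2\ge9/16$. Put $\Gamma=k\sum_iG(W_i)$ for this design.

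Let $g\sim N(0,\Sigma)$, and let $K$ be the conditioning set. By Anderson's inequality,
$$\mathbb Ee^{\langle v,z\rangle}=e^{v^T\Sigma v/2}\,\frac{\Pr[g\in K-\Sigma v]}{\Pr[g\in K]}\le\mathbb Ee^{\langle v,g\rangle}.$$
Apply this once to each of two independent copies. With (2) and (3) it gives
$$1+\chi^2\le\mathbb Ee^{z^T\Gamma z'}\le\mathbb Ee^{g^T\Gamma g'}.$$
Let $\kappa_j$ be the eigenvalues of $\Sigma^{1/2}\Gamma\Sigma^{1/2}$. If $\sum_j\kappa_j^2\le1/4$, the right side equals $\prod_j(1-\kappa_j^2)^{-1/2}\le(3/4)^{-1/2}<25/16$. This is a contradiction. ∎

*Proof of Lemma IV.2.* Let $S'$ come from an independent repetition, and put $U=\langle S,S'\rangle$. Under $u$ we have $\mathbb EU^2=\|\Sigma_0\|_F^2$. So the event $|U|\ge1000\max(1,\|\Sigma_0\|_F)$ has probability at most $10^{-6}$.

Under $p$, let $M=\mathbb ESS^T$ and $\sigma=\|M\|_F$. Then $\mathbb EU^2=\sigma^2$ and $\sigma\ge\|\mathbb ES\|_2^2\ge1$. For independent vectors $V_i$ with centered versions $\bar V_i$, expanding the fourth power gives
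$$\mathbb E\Big\|\sum_iV_i\Big\|^4\le24\Big(\mathbb E\Big\|\sum_iV_i\Big\|^2\Big)^2+8\sum_i\mathbb E\|\bar V_i\|^4.\tag{8}$$
Let $\xi_i$ and $\xi_j'$ be the centered summands of $S$ and $S'$. They have norm at most $2$, and $\sum_i\mathbb E\xi_i\xi_i^T\preceq M$. Hence
$$\sum_i\mathbb E(\xi_i^TM\xi_i)^2\le4\sigma^3,\qquad\sum_{i,j}\mathbb E\langle\xi_i,\xi_j'\rangle^4\le16\sigma^2.$$
Apply (8) first to $U$ given $S$, and then to each of the resulting terms:
$$\mathbb EU^4\le24\,\mathbb E\|M^{1/2}S\|^4+8\sum_j\mathbb E\langle S,\xi_j'\rangle^4\le24(24\sigma^4+32\sigma^3)+8(96\sigma^3+128\sigma^2)\le3136\,\sigma^4.$$
By the Paley–Zygmund inequality, $|U|\ge\sigma/2$ with probability at least $10^{-4}$. By hypothesis, $\sigma/2$ is at least the threshold above. Repetition amplifies the gap between $10^{-6}$ and $10^{-4}$. ∎

*Proof of Lemma IV.3.* Let $V=A^{1/2}(\Gamma^+)^{1/2}\,k\sum_ib_{Y_i}$. By (2) its mean is $\mu=A^{1/2}\Gamma^{1/2}z$. Since $W_ip\le B\cdot W_iu$ with $B=1+k\|z\|_1$, its covariance is at most $BA$.

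For an independent copy $V'$, the statistic $\langle V,V'\rangle$ has mean $\|\mu\|_2^2$ and variance at most $2B\|\mu\|_2^2+B^2$. Under $u$ the mean is $0$ and the variance is at most $1$. Under the stated alternatives, $B\le1+\|z\|_1/\varepsilon\le\|z\|_1^2/\varepsilon^2$, so $\|\mu\|_2^2\ge100B$.

By Chebyshev's inequality, rejecting when $\langle V,V'\rangle\ge10$ errs with probability at most $0.03$. A majority vote completes the proof. ∎
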